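# Lattice-Theoretic Progress Measures: Soundness from Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Progress measures* are locally checkable certificates for lower bounds of nested least and greatest fixed points. Hasuo, Shimizu and Cîrstea formulated them over arbitrary complete lattices, with separate inductive proofs of soundness and completeness. In this paper we give a simpler proof, in which *soundness follows from completeness*. A progress measure for a system of equations lies below every progress measure for the dual system. This takes one well-founded induction with one case up to symmetry, and it involves no fixed points or games. Completeness, applied to the dual system, then gives soundness.

We also show that completeness fails for the definition as originally printed, because two of its conditions conflict. We prove it, with the original ordinal bound, after relaxing either one of the two. Soundness needs no correction.

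## 1. Introduction

### 1.1 Backgrounds

**Nested Fixed Points and Progress Measures.** Many verification problems ask for a lower bound of the solution of a system of fixed-point equations. An invariant provides one for a single greatest fixed point, and an ordinal-indexed chain of approximants does so for a single least fixed point. Hasuo, Shimizu and Cîrstea [5] combined the two in a notion of *progress measure* over any complete lattice $L$, generalizing Jurdziński's notion for parity games [7].

Their main result [5, Thm. 2.13] says that every progress measure lies below the solution (*soundness*) and that some progress measure attains it (*completeness*). Moreover the latter needs no ordinal above the height of $L$.

**Known Proofs.** The proof in [5, App. B.1] treats the two halves independently. Soundness is an induction over the equations, with a strengthened hypothesis about all interim solutions. Inside it, each $\mu$-variable calls for a transfinite induction with three cases, and $\nu$-variables call for a different argument. The proof relies on monotonicity of the measure, and it is redone for "extended" measures [5, App. B.2]. Completeness is another induction, which glues together measures of subsystems with different domains. Urabe and Hasuo [13] state a variant of the theorem and refer to [5] for the proof.

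A second route goes through parity games. Baldan et al. characterize the solution by a *fixpoint game*, first over continuous lattices [1] and then, using a theory of abstraction, over all complete lattices [2]. The progress measures of [1, 6, 10] are justified through such games.

### 1.2 Contributions

**Soundness from Completeness.** Reversing the order of $L$ and exchanging $\mu$ with $\nu$ leaves the solution unchanged. A progress measure for this *dual system* has counters at exactly those variables where a measure for the original system has none. The two sets of counters therefore merge into one tuple, and induction on that tuple shows that the first measure lies above the second (Lem. 3.2). Since the dual system has a measure that attains the solution, soundness follows.

The recursive definition of the solution is thus used just once, for a measure given by an explicit formula (Prop. 3.1). The nested inductions and the gluing disappear. Soundness no longer needs monotonicity of the measure, and it covers extended measures at no cost. The whole argument is in §3.

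**The Monotonicity Condition.** Read literally, the completeness claim of [5] is false, already over the two-element lattice (Example 2.6). The cause is a conflict between lexicographic monotonicity and the base case for $\mu$-variables. We prove completeness both with pointwise monotonicity and with a relaxed base case, leaving all other conditions and the ordinal bound intact. The pointwise condition is the one adopted in [13], where it is motivated by convenience.

Several ingredients are borrowed. The measure in Prop. 3.1 is the familiar family of nested approximants behind Streett and Emerson's signatures [11]. It is essentially the construction of [5] unrolled, and it corresponds to the $\mu$-approximants of [1]. Approximating from both sides is classical in determinacy proofs [4, 14], and $\nu$-approximants are used in [1]. Interleaving the two players' orderings occurs in symmetric algorithms for parity games [8, 9]. Indeed, Lem. 3.2 is a lattice-theoretic counterpart of the fact that two players cannot both win. What we have not found elsewhere is this direct comparison of measures over complete lattices, and its use to derive soundness.

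### 1.3 Notations

We fix a complete lattice $(L,\sqsubseteq)$ and write $L^{\mathrm{op}}$ for its opposite. Tuples and functions are ordered pointwise. For a tuple $v$ we write $v_{>i}$ and $v_{\ge i}$ for its suffixes.

A strictly ascending chain $(l_\delta)_{\delta\le\theta}$ has *length* $\theta$. As in [5], $\mathsf{ascCL}(L)$ is the supremum of these lengths, so that $\mathsf{ascCL}(\mathbf 2^X)=|X|$ for finite $X$.

The only external result we use is the Knaster–Tarski theorem [12]. A monotone $g\colon L\to L$ has a least fixed point $\mu g$, which is the least $l$ with $g(l)\sqsubseteq l$. It also has a greatest fixed point $\nu g$, which is the greatest $l$ with $l\sqsubseteq g(l)$. In particular both are monotone in $g$.

### 1.4 Organization of the Paper

In §2 we recall the definitions and state the theorem. In §3 we prove soundness, and completeness with pointwise monotonicity. In §4 we derive completeness with lexicographic monotonicity.

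## 2. Progress Measures for Equational Systems

### 2.1 Prelude: Transfinite Iteration

For a monotone $g\colon L\to L$ and an ordinal $\delta$, let
$$g^{\delta}:=\bigsqcup_{\varepsilon<\delta}g(g^{\varepsilon})\;\in L .$$
These are the usual iterates of $g$ from $\bot$. The following facts are standard [3].

**Lemma 2.1 (iteration).** *Let $g,h\colon L\to L$ be monotone.*

1. *If $g\sqsubseteq h$ and $\delta\le\delta'$, then $g^\delta\sqsubseteq h^{\delta'}$.*
2. *We have $g^0=\bot$, $\;g^{\delta+1}=g(g^\delta)$, and $g^\delta=\bigsqcup_{\varepsilon<\delta}g^\varepsilon$ for limit $\delta$.*
3. *For $\lambda=\mathsf{ascCL}(L)$ we have $g^\lambda=\mu g$.*

*Proof.* Item 1 is by induction on $\delta$. It shows that $(g^\delta)_\delta$ is ascending, which gives item 2. By induction, $g^\delta\sqsubseteq\mu g$ for all $\delta$. The chain $(g^\delta)_{\delta\le\lambda+1}$ is too long to be strictly ascending, so $g^\delta=g^{\delta+1}$ for some $\delta\le\lambda$. This $g^\delta$ is a fixed point, whence $\mu g\sqsubseteq g^\delta\sqsubseteq g^\lambda\sqsubseteq\mu g$. ∎

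### 2.2 Equational Systems

**Definition 2.2 (equational system, solution).** An *equational system* $E$ over $L$ is a list
$$u_1=_{\eta_1}f_1(u_1,\dots,u_m),\quad\dots,\quad u_m=_{\eta_m}f_m(u_1,\dots,u_m)$$
with $\eta_i\in\{\mu,\nu\}$ and monotone $f_i\colon L^m\to L$. We let $M:=\{i\mid\eta_i=\mu\}$ and $N:=\{i\mid\eta_i=\nu\}$.

The map $s_i\colon L^{m-i}\to L^m$ solves the first $i$ equations, given values $w$ of the remaining variables. It is defined by $s_0:=\mathrm{id}$ and
$$g_{i,w}(l):=f_i\bigl(s_{i-1}(l,w)\bigr),\qquad s_i(w):=s_{i-1}(\eta_i\,g_{i,w},\,w).\tag{1}$$
By induction on $i$, both maps are monotone in all their arguments, including $w$. The *solution* of $E$ is $l^{\mathrm{sol}}:=s_m()\in L^m$.

This is [5, Def. 2.7], where $g_{i,w}$ is written $f_i^\ddagger(-,w)$ and $s_i(w)$ is $(l^{(i)}_1(w),\dots,l^{(i)}_i(w),w)$.

**Definition 2.3 (dual system).** The system $E^{\mathrm{op}}$ over $L^{\mathrm{op}}$ has the same functions $f_i$, with $\mu$ and $\nu$ exchanged.

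A least fixed point in $L^{\mathrm{op}}$ is a greatest fixed point in $L$, and conversely. So (1) defines the same maps for both systems, and *$E$ and $E^{\mathrm{op}}$ have the same solution*.

### 2.3 Progress Measures

**Definition 2.4 (prioritized ordinal).** A *prioritized ordinal* for $E$ is a family $\alpha=(\alpha_j)_{j\in M}$ of ordinals, called *counters*. For $i\in[1,m]$ we write:

- $\alpha=_i\beta$ if $\alpha_j=\beta_j$ for all $j\in M$ with $j\ge i$;
- $\alpha\le_i\beta$ if $\alpha_j\le\beta_j$ for all $j\in M$ with $j\ge i$;
- $\alpha\prec_i\beta$ if $\alpha=_i\beta$ fails and $\alpha_j<\beta_j$ for the largest $j$ at which they differ;
- $\alpha\preceq_i\beta$ if $\alpha\prec_i\beta$ or $\alpha=_i\beta$.

We write $\alpha[i\mapsto\delta]$ for $\alpha$ with its counter at $i$ replaced by $\delta$.

**Definition 2.5 (progress measure).** Let $\overline\alpha$ be a prioritized ordinal, and let $A:=\prod_{j\in M}[0,\overline\alpha_j]$. A *progress measure* for $E$ in the sense of [5, Def. 2.12] is a map $p\colon A\to L^m$ that satisfies the following. Here $\alpha$ and $\beta$ range over $A$.

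1. **(Monotonicity)** If $\alpha\preceq_i\beta$, then $p_i(\alpha)\sqsubseteq p_i(\beta)$.
2. **(Base case)** If $i\in M$ and $\alpha_i=0$, then $p_i(\alpha)=\bot$.
3. **(Step case)** If $i\in M$ and $\alpha_i=\delta+1$, then $p_i(\alpha)\sqsubseteq f_i(p(\beta))$ for some $\beta=_i\alpha[i\mapsto\delta]$.
4. **(Limit case)** If $i\in M$ and $\alpha_i$ is a limit ordinal, then $p_i(\alpha)\sqsubseteq\bigsqcup_{\delta<\alpha_i}p_i(\alpha[i\mapsto\delta])$.
5. **($\nu$-variables)** If $i\in N$, then $p_i(\alpha)\sqsubseteq f_i(p(\beta))$ for some $\beta=_i\alpha$.

Cond. 1 and 2 cannot both be kept if completeness is to hold.

**Example 2.6.** Over $L=\{\bot,\top\}$, the system $u_1=_\mu\top,\ u_2=_\mu u_1$ has the solution $(\top,\top)$. Let $p$ be a progress measure. By Cond. 3, 1 and 2 in turn, for some $\beta_1$,
$$p_2(\alpha_1,\delta+1)\;\sqsubseteq\;p_1(\beta_1,\delta)\;\sqsubseteq\;p_1(0,\delta+1)\;=\;\bot .$$
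Together with Cond. 2 and 4, this forces $p_2$ to be constantly $\bot$, whatever $\overline\alpha$ is.

In [5, App. B.1] the problem arises in the check of Cond. 1. The induction hypothesis used there only compares tuples whose last counters agree. We consider the following relaxations of the two conditions.

- **1°.** If $\alpha\le_i\beta$, then $p_i(\alpha)\sqsubseteq p_i(\beta)$.
- **2°.** If $i\in M$ and $\alpha_i=0$, then $p_i(\alpha)\sqsubseteq\bigsqcup_{\beta\prec_i\alpha}p_i(\beta)$.

With at most one $\mu$-variable, they coincide with Cond. 1 and 2. We call $p$ a *weak progress measure* if it satisfies Cond. 2°, 3, 4 and 5, with no monotonicity required. Every progress measure is a weak one.

**Theorem 2.7 (correctness of progress measures).** *Let $E$ be an equational system over a complete lattice $L$.*

1. **(Soundness)** *Every weak progress measure $p$ satisfies $p(\alpha)\sqsubseteq l^{\mathrm{sol}}$ for all $\alpha\in A$.*
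2. **(Completeness)** *Let $\overline\alpha_j=\mathsf{ascCL}(L)$ for all $j\in M$. For each of the following lists there is a map $p\colon A\to L^m$ that satisfies it and has $p(\overline\alpha)=l^{\mathrm{sol}}$:*

   *(a) Cond. 1°, 2, 3, 4, 5;*

   *(b) Cond. 1, 2°, 3, 4, 5.*

## 3. Soundness from Completeness

### 3.1 The Canonical Measure

Let $\lambda:=\mathsf{ascCL}(L)$ and $A:=[0,\lambda]^M$. For $\alpha\in A$ we define $c_m(\alpha),\dots,c_1(\alpha)$, in this order, by
$$c_i(\alpha):=\begin{cases}g^{\alpha_i}&\text{if }i\in M,\\ \nu g&\text{if }i\in N,\end{cases}\qquad\text{where }g:=g_{i,\,c_{>i}(\alpha)}.\tag{2}$$
Here $g$ depends only on the counters at indices $>i$, and $c_{\ge i}(\alpha)$ only on those at indices $\ge i$. We write $\alpha^{\uparrow i}$ for $\alpha$ with all counters at indices $<i$ set to $\lambda$. Note that $\alpha^{\uparrow i}=_i\alpha$.

**Proposition 3.1 (canonical measure).** *The map $c$ satisfies Cond. 1°, 2, 3, 4, 5, and $c(\lambda,\dots,\lambda)=l^{\mathrm{sol}}$.*

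*Proof.* Suppose that all counters of $\alpha$ at indices $\le i$ equal $\lambda$. By Lem. 2.1.3, $c_j(\alpha)=\eta_j\,g_{j,c_{>j}(\alpha)}$ for each $j\le i$, and this is exactly the value that (1) inserts. Hence
$$c(\alpha)=s_0(c_{>0}(\alpha))=s_1(c_{>1}(\alpha))=\dots=s_i(c_{>i}(\alpha)).$$
The case $i=m$ gives $c(\lambda,\dots,\lambda)=l^{\mathrm{sol}}$. For arbitrary $\alpha$ and $i$, apply the same identity to $\alpha^{\uparrow i}$ and $i-1$. With $g$ as in (2), we obtain
$$f_i\bigl(c(\alpha^{\uparrow i})\bigr)=f_i\bigl(s_{i-1}(c_{\ge i}(\alpha))\bigr)=g\bigl(c_i(\alpha)\bigr).\tag{3}$$

For $i\in N$ the right-hand side is $c_i(\alpha)$, which gives Cond. 5. For $i\in M$ it is $g^{\alpha_i+1}$, so (3) at $\alpha[i\mapsto\delta]$ gives Cond. 3. Cond. 2 and 4 hold by Lem. 2.1.2.

Cond. 1° is by downward induction on $i$. If $\alpha\le_i\beta$, then $c_{>i}(\alpha)\sqsubseteq c_{>i}(\beta)$, so $g_{i,c_{>i}(\alpha)}\sqsubseteq g_{i,c_{>i}(\beta)}$. We conclude by Lem. 2.1.1 or by monotonicity of $\nu$. ∎

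This proves Thm. 2.7.2(a).

### 3.2 Comparison with the Dual System

The next lemma makes no reference to the solution. All inequalities are written in the order of $L$.

**Lemma 3.2 (comparison).** *Let $p$ and $q$ be weak progress measures for $E$ and $E^{\mathrm{op}}$, respectively. Then $p(\alpha)\sqsubseteq q(\sigma)$ for all $\alpha$ and $\sigma$ in their domains.*

*Proof.* Since $\alpha$ is indexed by $M$ and $\sigma$ by $N$, together they form an $m$-tuple $\alpha\oplus\sigma$ of ordinals. We use induction on this tuple in the lexicographic well-order, with larger indices more significant.

Fix $i$; we show $p_i(\alpha)\sqsubseteq q_i(\sigma)$. Exchanging $(E,p,\alpha)$ with $(E^{\mathrm{op}},q,\sigma)$ changes neither the claim nor the induction hypothesis, so we may assume $i\in M$. Then $u_i$ is a $\nu$-variable of $E^{\mathrm{op}}$, and Cond. 5 for $q$ gives $\tau=_i\sigma$ such that $f_i(q(\tau))\sqsubseteq q_i(\sigma)$.

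Let $\beta\prec_i\alpha$. Both $\beta\oplus\sigma$ and $\beta\oplus\tau$ precede $\alpha\oplus\sigma$, because $\beta$ falls below $\alpha$ at an index $\ge i$ while $\tau$ can differ from $\sigma$ only at indices $<i$. The induction hypothesis therefore yields
$$p_i(\beta)\sqsubseteq q_i(\sigma)\qquad\text{and}\qquad f_i(p(\beta))\sqsubseteq f_i(q(\tau))\sqsubseteq q_i(\sigma).$$
Whichever of Cond. 2°, 3 and 4 applies to $\alpha_i$, it bounds $p_i(\alpha)$ by a join of terms $p_i(\beta)$ or $f_i(p(\beta))$ with $\beta\prec_i\alpha$. Hence $p_i(\alpha)\sqsubseteq q_i(\sigma)$. ∎

*Proof of Thm. 2.7.1.* Prop. 3.1, applied to $E^{\mathrm{op}}$, gives a weak progress measure $q$ for $E^{\mathrm{op}}$ that takes the value $l^{\mathrm{sol}}$. By Lem. 3.2, every value of $p$ lies below it. ∎

**Remark 3.3.** The proof is unchanged if each variable $u_i$ ranges over its own complete lattice $L_i$, as in [5, App. A]. The counter at $i$ is then bounded by $\mathsf{ascCL}(L_i)$.

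## 4. In Case of Lexicographic Monotonicity

To retain Cond. 1, it suffices to take the monotone closure of the canonical measure.

*Proof of Thm. 2.7.2(b).* Let
$$\hat c_i(\alpha):=\bigsqcup_{\beta\preceq_i\alpha}c_i(\beta).$$
Cond. 1 is immediate, and $\hat c(\overline\alpha)=c(\overline\alpha)=l^{\mathrm{sol}}$ by Cond. 1° for $c$. If $\gamma\preceq_i\alpha$, then $\gamma\preceq_j\alpha^{\uparrow i}$ for every $j$, since the counters of $\alpha^{\uparrow i}$ below $i$ are maximal. Thus
$$\gamma\preceq_i\alpha\quad\text{implies}\quad c(\gamma)\sqsubseteq\hat c(\alpha^{\uparrow i}).\tag{4}$$

*Cond. 5.* Let $i\in N$ and $\beta\preceq_i\alpha$. By (3) and (4), $c_i(\beta)=f_i(c(\beta^{\uparrow i}))\sqsubseteq f_i(\hat c(\alpha^{\uparrow i}))$. Take the join over $\beta$.

*Cond. 3.* Let $\alpha_i=\delta+1$, $\;\alpha':=\alpha[i\mapsto\delta]$ and $\beta\preceq_i\alpha$. By (3) and the definition of iterates, $c_i(\beta)$ is the join of the terms $f_i(c(\gamma))$ for $\gamma=(\beta[i\mapsto\varepsilon])^{\uparrow i}$ and $\varepsilon<\beta_i$. Each such $\gamma$ satisfies $\gamma\prec_i\alpha$, hence $\gamma\preceq_i\alpha'$. So (4) gives $c_i(\beta)\sqsubseteq f_i(\hat c((\alpha')^{\uparrow i}))$. Take the join over $\beta$.

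*Cond. 2° and 4.* Let $\alpha_i$ be zero or a limit. For $\beta=_i\alpha$ we have $c_i(\beta)=c_i(\alpha)$, and Cond. 2 or 4 for $c$ makes this term redundant in the join. Hence $\hat c_i(\alpha)=\bigsqcup_{\beta\prec_i\alpha}c_i(\beta)$, which gives Cond. 2° because $c\sqsubseteq\hat c$. If $\alpha_i$ is a limit, every $\beta\prec_i\alpha$ satisfies $\beta\preceq_i\alpha[i\mapsto\delta]$ for some $\delta<\alpha_i$, which gives Cond. 4. ∎

**Remark 4.1 (extended progress measures).** The *extended* progress measures of [5, Def. 2.14] replace Cond. 2 by the following.

- **2′.** If $i\in M$ and $\alpha_i=0$, then $p_i(\alpha)=\bot$, or $p_i(\alpha)\sqsubseteq p_i(\beta)$ for some $\beta\prec_i\alpha$.

This implies Cond. 2°, so Thm. 2.7.1 contains their soundness [5, Prop. 2.15]. Under Cond. 1 the join in Cond. 2° is over a chain. If $L$ has no infinite ascending chain, that join is empty or attained, and Thm. 2.7.2(b) shows that extended measures are complete. This covers the lattices $\mathbf 2^X$ of finite-state model checking.

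For general $L$, the join in Cond. 2° is needed.

**Example 4.2.** Let $L=\{0<1<\dots<\omega\}$, with addition saturating at $\omega$. The system $u_1=_\mu u_2+1,\ u_2=_\mu u_1$ has the solution $(\omega,\omega)$. We show by induction on $\alpha_2$ that an extended progress measure $p$ takes only finite values.

By Cond. 2′ and the induction hypothesis, $n:=p_1(0,\alpha_2)$ is finite. By Cond. 1, $p_1(\beta)\le n$ whenever $\beta_2<\alpha_2$. Cond. 2′, 3 and 4 for $u_2$ then give $p_2(\beta)\le n$ whenever $\beta_2\le\alpha_2$, by induction on $\beta_2$. Finally, Cond. 3 and 4 for $u_1$ give $p_1(\alpha_1,\alpha_2)\le n+1$, by induction on $\alpha_1$.
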